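# Alternating Connectivity Beyond Two Users: Capacity Regions for Arbitrary Topology Frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Geng and Jafar found the sum capacity of the two user interference channel whose topology alternates over time and whose transmitters know nothing else about the channel. Later solutions for three users cover special families of topologies. We determine the entire degrees of freedom (DoF) region for up to four users, with all topologies allowed in arbitrary proportions. It is an explicit polytope, attained by rate splitting. The same polytope is the wired capacity region to within a constant number of bits over every finite field, and exactly so when each receiver hears at most one interferer at a time. A constant gap is unavoidable in general, and rate splitting stops being optimal at five users. These results follow from a characterization, in terms of auxiliary random variables, that holds for any number of users and includes X and vector broadcast channels.

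## I. Introduction

A wired network whose relays perform linear coding behaves, from end to end, like a wireless interference network. In either setting a transmitter can learn which links exist much more cheaply than it can learn their coefficients. Topological interference management [2] asks what this coarse knowledge is worth.

Sun, Geng and Jafar [1] let the topology alternate. For two users, let $A,B$ be the states with one cross link, $C$ the state with both, and $D$ the state with neither. Their main theorem gives the sum capacity $1+\lambda_D+\min(\lambda_A,\lambda_B,\lambda_C)$, where $\lambda$ denotes fractions of time. A related scheme appears for binary fading in [3]. For three users they solved two examples and left the general problem open.

Gherekhloo, Chaaban and Sezgin then found the three user sum capacity in two cases: the 27 topologies with at most one interferer per receiver, taken equally often [4], and seven of those topologies in arbitrary proportions [5]. Li, Kao and Avestimehr [6] allowed all topologies of the $2\times2$ X channel and obtained sum DoF bounds that meet under a symmetry condition. For a fixed topology with rapidly changing coefficients, bounds on the symmetric DoF appear in [7], and linear schemes are analyzed through matroid union in [8]. Davoodi and Jafar used their aligned images method [9] to decide when each user can have half a DoF [10].

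This work seeks the whole region, with no restriction on the topologies or their frequencies. The central step shows that under any code, linear or not, each receiver in effect selects some channel uses, decodes everything it hears in them, and discards the others. The collision estimate behind this step is an aligned images argument [9], and its conclusion is an entropy counterpart of the rank criterion in [8]. What we add is that the selections cost only a few bits per channel use to describe. They can therefore be fixed in advance as a schedule, which turns the outer bound into a code.

## II. System Model

There are $K$ receivers, $T$ transmitters and $M$ channel inputs. Input $a$ belongs to transmitter $t(a)$. A topology is a set of links $G\subseteq[K]\times[M]$. The sequence $G_1,G_2,\ldots$ is known to all nodes, and topology $G$ has limiting frequency $\lambda_G$. Direct links may vanish too. A transmitter *reaches* a receiver if they are linked in some topology of positive frequency.

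Transmitter $t$ may have an independent uniform message $W_{rt}$ of rate $R_{rt}$ for receiver $r$. Absent messages have rate zero. In the interference channel, each transmitter has one input and one message, of rate $R_t=R_{tt}$. In the vector broadcast channel, $T=1$.

In the *wired* network, receiver $r$ observes in slot $i$
$$Y_r(i)=\sum_{a:(r,a)\in G_i}h_{ra}(i)X_a(i)\tag{1}$$
over $\mathbb F_q$. The coefficients are nonzero, may change from slot to slot, and are known only to the receivers. The error probability, averaged over messages, must vanish uniformly over coefficient sequences. Our outer bound uses only i.i.d. uniform nonzero coefficients, so the results hold for that model as well. Rates are in units of $\kappa=\log_2q$ bits, and $\mathcal C_q$ is the capacity region.

In the *wireless* network, (1) is over $\mathbb R$, unit Gaussian noise is added, and each input has average power at most $P$. The coefficients are independent across links and slots and are known only to the receivers. For a constant $\Gamma\ge1$, they have densities bounded by $\Gamma$ and satisfy $1/\Gamma\le|h|\le\Gamma$. Errors are averaged over coefficients. Rates are in units of $\kappa=\frac12\log_2P$, and the DoF region $\mathcal D$ consists of the limits of achievable rates as $P\to\infty$.

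Entropies are in bits, and $x^+=\max(x,0)$ is applied coordinatewise.

## III. Main Results

### A. Interference Channel with up to Four Users

A *mode* is a pair $(G,L)$, where $L\subseteq[K]$ is the set of receivers that listen. A *schedule* is a distribution $\mu$ on modes with $\sum_L\mu(G,L)=\lambda_G$. The *audience* of input $a$ in a mode is
$$J_a=\{r\in L:(r,a)\in G\}.$$

For each nonempty $S\subseteq[K]$, transmitter $t$ has a *stream* $(t,S)$ of rate $\rho_{t,S}\ge0$, to be decoded by all receivers in $S$. An input carries a stream only when its whole audience decodes that stream. Accordingly, receiver $r$ *sees* $(t,S)$ in a mode if $r\in J_a\subseteq S$ for some input $a$ of $t$.

Let $\mathcal P$ be the set of rate tuples for which some $\mu$ and $\rho$ satisfy
$$\sum_{(t,S)\in\mathcal E}\rho_{t,S}\le\mu\{\text{modes in which }r\text{ sees a member of }\mathcal E\},\tag{2}$$
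$$\sum_{r\in I}R_{rt}\le\sum_{S:\,S\cap I\ne\emptyset}\rho_{t,S}.\tag{3}$$
Here (2) ranges over all $r$ and all sets $\mathcal E$ of streams with $r\in S$, and (3) over all $t$ and $I\subseteq[K]$. These are finitely many linear inequalities, so $\mathcal P$ is a polytope. For the interference channel, (3) reduces to $R_t\le\sum_{S\ni t}\rho_{t,S}$, and streams with $t\notin S$ can be dropped.

**Theorem 1.** *Consider an interference channel with $K\le4$ or, more generally, one in which each transmitter reaches at most three unintended receivers. For all frequencies $\lambda$:*

*(a) $\mathcal D=\mathcal P$.*

*(b) For every $q$, $\mathcal P\subseteq\mathcal C_q$, and every $R\in\mathcal C_q$ satisfies $\big(R-\frac{2K(K+1)}{\log_2q}\big)^+\in\mathcal P$.*

*(c) If each receiver hears at most one unintended transmitter in each topology of positive frequency, then $\mathcal C_q=\mathcal P$ for every $q$.*

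The proof is in Section IV.B. Part (c) alone covers the two user channel of [1] and the channels of [4], [5], and gives their full capacity regions for all frequencies. Rate splitting is due to Han and Kobayashi [11], and streams decoded by groups of receivers are used in [12]. The content of the theorem is that no other code gives more DoF.

### B. X Channel and Vector Broadcast Channel

We next allow cross messages and transmitter cooperation. For the $2\times2$ X channel, let $z_{rt}$ be the frequency of the topology lacking only link $(r,t)$. Let $\phi$ and $\lambda_\emptyset$ be the frequencies of the full and empty topologies, and $\lambda_\parallel$ the total frequency of the two perfect matchings.

**Theorem 2.** *Statements (a) and (b) hold for every network with at most three receivers, whatever its transmitters, inputs and messages. For the $2\times2$ X channel, the largest sum rate in $\mathcal P$ is $1-\lambda_\emptyset+\lambda_\parallel+\sigma$, where*
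$$\sigma=\min\{z_{11}+z_{12},\ z_{21}+z_{22},\ \phi+z_{11}+z_{22},\ \phi+z_{12}+z_{21}\}.$$

The proof is in Section IV.C. The formula is the inner bound of [6], which in our model is therefore tight without any symmetry. Putting $z_{21}=\lambda_A$, $z_{12}=\lambda_B$, $\phi=\lambda_C$ and $\lambda_\parallel=\lambda_D$ returns the expression of [1].

### C. Any Number of Users

In larger networks, the streams of one transmitter must be allowed to depend on each other. Take finite-valued random variables $Q$ and $Z_J$, $\emptyset\ne J\subseteq[K]$, such that $Z_{J'}$ is a function of $Z_J$ whenever $J\subseteq J'$. One should think of $Z_J$ as information decoded by everyone in $J$. Write $Z_r=Z_{\{r\}}$ and $Z_{\mathcal A}=(Z_J)_{J\in\mathcal A}$. A *profile* is a function $f(\cdot)=\theta H(\cdot\mid Q)$ on subsets of these variables, with $\theta>0$.

An *up-set at $r$* is a possibly empty family of sets containing $r$ that is closed under taking supersets. For a tuple $\mathbf A=(\mathcal A_t)_{t\in[T]}$ of up-sets at $r$, let $\Omega_r(\mathbf A)$ be the set of modes in which some input $a$ has $r\in J_a$ and $J_a\notin\mathcal A_{t(a)}$.

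Let $\mathcal R$ be the closure of the set of rate tuples for which some schedule $\mu$ and profiles $f_1,\ldots,f_T$ satisfy
$$\sum_tf_t(Z_r\mid Z_{\mathcal A_t})\le\mu(\Omega_r(\mathbf A))\quad\text{for all }r,\mathbf A,\tag{4}$$
$$\sum_{r\in I}R_{rt}\le f_t(Z_r:r\in I)\quad\text{for all }t,I.\tag{5}$$

**Theorem 3.** *With $\mathcal R$ in place of $\mathcal P$, statements (a) and (b) hold for every network, and (c) holds for every interference channel.*

The proof is in Section IV.A. The region $\mathcal R$ involves neither the field nor the fading law. We have no cardinality bound for its auxiliary variables, and do not claim that it is computable outside the cases of Theorems 1 and 2.

### D. Examples with Three and Five Users

The first example evaluates Theorem 1. The other two show that its limitations are real.

**Theorem 4.**

*(i) For three users, with direct links always present and all 64 patterns of cross links equally frequent, the sum DoF is $15/8$.*

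*(ii) There is a three user interference channel, with direct links always present, whose sum DoF is $1$ and whose wired sum capacity is at least $1+\frac12\log_q\frac32$ for every $q$.*

*(iii) There is a five user interference channel with $\mathcal D\ne\mathcal P$.*

Details are in Section IV.D. In (i), applying the two user formula to each pair gives only the bound $9/4$. By (ii), the order $1/\log q$ in Theorem 1(b) cannot be improved. In particular, the capacity of the three user channel depends on the field, unlike that of the two user channel.

## IV. Proofs

### A. Proof for Theorem 3

We prove the outer bounds first and then give the scheme.

#### 1) Outer bound, wired network

Fix a reliable sequence of codes of length $n$, and let the coefficients $h$ be i.i.d. uniform on $\mathbb F_q\setminus\{0\}$. For a given receiver, let $W$ be its messages and $V(i)$ the vector of inputs linked to it in slot $i$. Write $V^F=(V(i))_{i\in F}$.

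**Lemma 1.** *There is a random set $F\subseteq[n]$, determined by $(W,V)$, such that*
$$H(Y\mid W,h)\ge H(V^F\mid W,F)+\kappa(n-\mathbb E|F|)-n.\tag{6}$$

*Proof.* Let $V'$ be a conditionally independent copy of $V$ given $W$, and let $Y'$ be its output under the same $h$. By Jensen's inequality,
$$H(Y\mid W,h)=\mathbb E[-\log\Pr(Y'=Y\mid W,V,h)]\ge\mathbb E[-\log\Pr(Y'=Y\mid W,V)].$$
Given $V=v$ and $V'=v'$, the events $Y'(i)=Y(i)$ are independent. Each has probability at most
$$\frac{q-2}{q-1}\,\mathbf 1[v(i)=v'(i)]+\frac q{q-1}\cdot\frac1q.$$
The weights $\frac{q-2}{q-1}$ and $\frac q{q-1}$ sum to 2. For a fixed set $F$, put $p_F(u\mid w)=\Pr(V^F=u\mid W=w)$. Expanding the product over slots and averaging over $v'$ gives
$$\Pr(Y'=Y\mid w,v)\le2^n\max_F\ p_F(v^F\mid w)\,q^{-(n-|F|)}.$$
Let $F=F(w,v)$ attain the maximum. Given $(W,F)$, the function $p_F(\cdot\mid W)$ is a probability distribution. Gibbs' inequality therefore gives $\mathbb E[-\log p_F(V^F\mid W)]\ge H(V^F\mid W,F)$, which proves (6). ∎

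Let $F_r$ be this set for receiver $r$, and let $\Phi=(F_1,\ldots,F_K)$. Then $\Phi$ is a function of the messages, and $H(\Phi)\le Kn$. Fano's inequality and (6) give
$$H(Y_r\mid h)\ge H(W_r,V_r^{F_r}\mid\Phi)+\kappa(n-\mathbb E|F_r|)-n-o(n).$$
For any $F'\subseteq F_r$ determined by $\Phi$, we also have
$$H(Y_r\mid h)\le H(\Phi)+H(V_r^{F'}\mid\Phi)+\kappa(n-\mathbb E|F'|).$$
Subtracting,
$$H(W_r,V_r^{F_r}\mid V_r^{F'},\Phi)\le\kappa\,\mathbb E|F_r\setminus F'|+(K+1)n+o(n).\tag{7}$$

We now read a schedule and profiles off the code. Give slot $i$ the random mode $(G_i,L_i)$, where $L_i=\{r:i\in F_r\}$. The expected mode frequencies are within $o(1)$ of a schedule $\mu$. Let $Z_{t,J}$ consist of $\Phi$, all symbols $X_a(i)$ with $t(a)=t$ whose audience contains $J$, and also $W_{rt}$ if $J=\{r\}$. These variables are nested as required, so $f_t=H(\cdot\mid\Phi)/(n\kappa)$ is a profile.

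Fix $r$ and $\mathbf A$. Let $F'$ be the set of slots in $F_r$ whose mode lies outside $\Omega_r(\mathbf A)$. Then $V_r^{F'}$ is determined by $\Phi$ and $(Z_{t,\mathcal A_t})_t$. Moreover, $(Z_{t,r})_t$ is equivalent to $(\Phi,W_r,V_r^{F_r})$. Hence (7) yields
$$H\big((Z_{t,r})_t\mid(Z_{t,\mathcal A_t})_t,\Phi\big)\le n\kappa\,\mu(\Omega_r(\mathbf A))+(K+1)n+o(n).\tag{8}$$

Conditioning on $\Phi$ makes the transmitters dependent, but only slightly. Let $U_t$ be all messages of transmitter $t$. Since $Z_{t,r}$ is a function of $(U_t,\Phi)$,
$$\sum_tH(Z_{t,r}\mid\Phi)-H((Z_{t,r})_t\mid\Phi)\le\sum_tH(U_t\mid\Phi)-H((U_t)_t\mid\Phi)\le H(\Phi).$$
The first step is subadditivity of $H((U_t)_t\mid(Z_{t,r})_t,\Phi)$, and the second uses independence of the $U_t$. Combine this with (8) and with $\sum_tH(Z_{t,\mathcal A_t}\mid\Phi)\ge H((Z_{t,\mathcal A_t})_t\mid\Phi)$. We obtain
$$\sum_tf_t(Z_r\mid Z_{\mathcal A_t})\le\mu(\Omega_r(\mathbf A))+\epsilon,\qquad\epsilon=\frac{2K+1}\kappa+o(1).\tag{9}$$
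Because $Z_{t,r}$ contains $W_{rt}$, inequality (5) holds up to an error $K/\kappa+o(1)$.

To remove the slack $\epsilon$ we condition on bin indices, a device familiar from the study of entropy regions (compare [13]).

**Lemma 2.** *For every profile $f$ and all $\epsilon,\delta>0$, there is a profile $f'\ge f-K\epsilon-\delta$ such that $f'(Z_r\mid Z_{\mathcal A})\le(f(Z_r\mid Z_{\mathcal A})-\epsilon)^+$ for all $r$ and all up-sets $\mathcal A$ at $r$.*

*Proof.* By scaling, assume $\theta=1$. Take $k$ i.i.d. copies of the variables. Let $B_r$ be a random bin index of $Z_r^k$ of rate $\epsilon+\delta/(2K)$. For each $\mathcal A$, put $x=f(Z_r\mid Z_{\mathcal A})$ and take a further independent bin index $B_{r,\mathcal A}$ with $\lfloor2^{k(x-\epsilon)^+}\rfloor$ values.

The two rates add up to more than $x$. By the Slepian–Wolf theorem [14], the binnings can be fixed so that, with probability $1-o(1)$, each $Z_r^k$ is recovered from $(Q^k,Z_{\mathcal A}^k,B_r,B_{r,\mathcal A})$, simultaneously for all $r,\mathcal A$. Let $D$ be constant on this event and equal to the whole block otherwise. Then $H(D)=o(k)$.

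Put $Q'=(Q^k,B_1,\ldots,B_K,D)$ and $f'=H(\cdot\mid Q')/k$. For large $k$ we have $f'\ge f-K\epsilon-\delta$. Also $Z_r^k$ is always a function of $(Q',Z_{\mathcal A}^k,B_{r,\mathcal A})$, which gives the other bound. ∎

For nonnegative $x_t$ we have $\sum_t(x_t-\epsilon)^+\le(\sum_tx_t-\epsilon)^+$. By (9), the profiles $f'_t$ thus satisfy (4) exactly. They satisfy (5) up to an error
$$K/\kappa+K\epsilon+\delta+o(1)=2K(K+1)/\kappa+\delta+o(1).$$
Lowering every rate by this amount, and stopping at zero, restores (5). Letting $n\to\infty$ and $\delta\to0$ proves the outer bound in (b).

In case (c), $(Y_r,W_r,h)$ determines $V_r$ outside $o(n)$ slots. So (6) holds with $F_r=[n]$ and with $o(n)$ in place of its last term $n$. Now $\Phi$ is constant and every loss above vanishes, giving $\mathcal C_q\subseteq\mathcal R$.

#### 2) Outer bound, wireless network

Let $m=\lceil\kappa\rceil$, and write $\lfloor X_a(i)\rfloor=2^mC_a(i)+\bar X_a(i)$ with integers $C_a(i)$ and $0\le\bar X_a(i)<2^m$. Put $\bar Y=\lfloor\sum_ah_a\bar X_a\rfloor$. Constants in $O(\cdot)$ below do not depend on $P$.

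The $C_a(i)$ have bounded average second moment, so $H(C)=O(n)$. We can write $Y=\bar Y+2^m\sum_ah_aC_a+\Delta+N$, where $N$ is the noise and $|\Delta|\le M\Gamma+1$. The Gaussian entropy bound gives $I(W;\Delta+N\mid\bar Y,C,h)=O(n)$. Fano's inequality thus becomes $I(W;\bar Y\mid h)\ge H(W)-O(n)$.

Divide each slot into $m$ *cells*, one for each binary digit of the $\bar X_a(i)$. Call a set of cells *admissible* if, in every slot, it consists of some number of most significant digits. There are $(m+1)^n$ admissible sets. Let $V$ now collect the linked $\bar X_a(i)$, and let $V^F$ be their digits in $F$. Two estimates replace those of the wired case.

*Lower estimate.* Let $j\ge0$ be least with $\|v(i)-v'(i)\|_\infty\le2^j$. By the density bound, the two values of $\bar Y(i)$ coincide with probability at most $4\Gamma2^{-j}$. Also, $\lfloor v(i)/2^j\rfloor$ and $\lfloor v'(i)/2^j\rfloor$ are *neighbors*, meaning that they differ by at most one in every coordinate. Define
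$$\tilde p_F(u\mid w)=3^{-Mn}\Pr(V^F\text{ is a neighbor of }u\mid W=w).$$
Its sum over $u$ is at most one. Summing over the choices of $j$ in all slots gives
$$\Pr(\bar Y'=\bar Y\mid w,v)\le\big(4\Gamma3^M(m+1)\big)^n\max_{F\text{ admissible}}\tilde p_F(v^F\mid w)\,2^{-(nm-|F|)}.$$
Gibbs' inequality also holds for subprobabilities. The proof of Lemma 1 therefore provides an admissible $F$ with
$$H(\bar Y\mid W,h)\ge H(V^F\mid W,F)+nm-\mathbb E|F|-O(n\log m).$$

*Upper estimate.* If $F'$ is admissible, then given $V^{F'}$ and $h$, the sequence $\bar Y$ takes at most $(M\Gamma+2)^n2^{nm-|F'|}$ values.

Now repeat the wired argument with $nm$ one-bit cells in place of $n$ slots, and with $H(\Phi)\le Kn\log(m+1)$. The set $F'$ used for (8) is admissible, because audiences grow toward the more significant digits and each $\mathcal A_t$ is an up-set. The total rate loss is $O(\log m/m)$, so $\mathcal D\subseteq\mathcal R$.

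#### 3) Achievable scheme

Suppose (4) and (5) hold with $f_t=\theta_tH(\cdot\mid Q_t)$, and fix a small $\gamma>0$. We achieve $(1-2\gamma)R$. A transmitter with no positive rate stays silent and takes $f_t=0$. Assign modes to slots with limiting frequencies $\mu$. Nobody listens in topologies of frequency zero.

*Selecting sequences.* Let $k_t=\lfloor(1-\gamma)\theta_tn\kappa\rfloor$. Choose types of length $k_t$ that converge to the law of $(Q_t,(Z_{t,J})_J)$ and lie within its support. Fix a $Q_t$-sequence of the marginal type. Let $\mathcal T_t$ be the set of sequences $z=(z_J)_J$ that complete it to the joint type.

As in Marton coding [15], label each possible $z_r$ with an independent uniform value of $W_{rt}$. The transmitter selects some $z_t\in\mathcal T_t$ whose labels equal its messages. The fraction of $\mathcal T_t$ that agrees with a given member on $(z_r)_{r\in I}$ is $2^{-n\kappa[(1-\gamma)f_t(Z_r:r\in I)+o(1)]}$. By Chebyshev's inequality, selection fails with probability at most
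$$\sum_{I:\ \sum_{r\in I}R_{rt}>0}2^{n\kappa[(1-2\gamma)\sum_{r\in I}R_{rt}-(1-\gamma)f_t(Z_r:r\in I)+o(1)]}.$$
This tends to zero by (5).

*Transmission and decoding.* In slot $i$, input $a$ sends $x_{a,i}(z_{t(a),J_a})$, where the $x_{a,i}$ are independent uniformly random functions into $\mathbb F_q$. It sends zero if $J_a=\emptyset$. Everything that receiver $r$ hears while listening is determined by $(z_{t,r})_t$. It looks for the unique such tuple consistent with its observations and reads off the labels.

For a wrong tuple $z'$, the families $\mathcal A_t=\{J\ni r:z'_{t,J}=z_{t,J}\}$ are up-sets at $r$. Let $s$ be the left side of (4) for this $\mathbf A$. If $s=0$, no such wrong tuple exists. Otherwise there are at most $2^{n\kappa[(1-\gamma)s+o(1)]}$ of them.

In every slot whose mode lies in $\Omega_r(\mathbf A)$, the wrong tuple evaluates some linked input's function at a new argument. It is therefore consistent with probability at most $2^{-n\kappa[\mu(\Omega_r(\mathbf A))-o(1)]}$. By (4), the expected error probability vanishes, uniformly in $h$.

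*One code for all coefficients.* We use Ahlswede's elimination technique [16]. Each transmitter draws $n^2$ independent codebooks. For fixed $h$, consider the error probability averaged over all combinations of codebooks. Replacing one codebook changes it by at most $n^{-2}$. By the bounded differences inequality, it exceeds its mean by $n^{-1/4}$ with probability at most $\exp(-2n^{3/2}/T)$. There are at most $q^{KMn}$ coefficient sequences, so a single draw works for all of them.

Each active transmitter chooses its codebook using $O(\log n)$ extra message bits. It announces the choice to every receiver it reaches in $O(\log n)$ reserved slots, with all other inputs silent. A receiver it does not reach has $f_t(Z_r)=R_{rt}=0$ by (4) and (5), and needs no announcement. Thus $\mathcal R\subseteq\mathcal C_q$.

*Wireless network.* Draw the values of $x_{a,i}$ uniformly from $[-\sqrt P,\sqrt P]$. Call a tuple consistent if its noiseless output lies within Euclidean distance $\sqrt{2n}$ of the observation on the listening slots. The true tuple is consistent with probability tending to one.

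For a wrong tuple, condition on everything except one new symbol in each slot of $\Omega_r(\mathbf A)$. The residuals in these slots are then independent, with densities at most $\Gamma/(2\sqrt P)$. A ball of radius $\sqrt{2n}$ in at most $n$ dimensions has volume $2^{O(n)}$. So the wired probability bound holds up to a factor $2^{O(n)}$, which the margin $\gamma sn\kappa$ absorbs when $P$ is large. Hence $\mathcal R\subseteq\mathcal D$. ∎

### B. Proof for Theorem 1

By Theorem 3, it suffices to prove $\mathcal R=\mathcal P$.

Let $e_S$ be the profile in which $Z_J$ equals one shared uniform bit for all $J\subseteq S$ and is constant otherwise. Nonnegative combinations of profiles are profiles, by time sharing through $Q$. For $f_t=\sum_S\rho_{t,S}e_S$, condition (5) is (3). Condition (4) is (2) for $\mathcal E=\{(t,S):r\in S\notin\mathcal A_t\}$. These instances imply all of (2), since adding $(t,S')$ with $r\in S'\subseteq S$ to a set containing $(t,S)$ leaves the right side unchanged.

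Thus $\mathcal P\subseteq\mathcal R$, and it remains to replace arbitrary profiles by combinations of the $e_S$.

Let $\xi$ be the profile with $(Z_1,Z_2,Z_3)=(x,y,x\oplus y)$, for independent uniform bits $x,y$, and all other variables constant. The entropies of any three variables are matched by a combination of the $e_S$ and $\xi$ [17]. We need a combination that also dominates their shared parts. A *polymatroid* is a nondecreasing submodular set function vanishing on the empty set.

**Lemma 3.** *Let $f$ be a polymatroid on $\{Z_J:\emptyset\ne J\subseteq\{1,2,3\}\}$ with $f(Z_{J'}\mid Z_J)=0$ for $J\subseteq J'$. There is a nonnegative combination $g=\sum_S\rho_Se_S+\tau\xi$ such that $g\ge f$, with equality on all subsets of $\{Z_1,Z_2,Z_3\}$.*

*Proof.* Compute mutual informations from $f$, and let $\{i,j,k\}=\{1,2,3\}$. The quantity $I_3=I(Z_i;Z_j)-I(Z_i;Z_j\mid Z_k)$ is symmetric in the indices. Set
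$$\rho_{123}=\max\{f(Z_{123}),I_3\},\qquad\tau=\rho_{123}-I_3,$$
$$\rho_{ij}=I(Z_i;Z_j)-\rho_{123},\qquad\rho_i=f(Z_i\mid Z_j,Z_k).$$
All are nonnegative. The functions $f$ and $g$ agree on the seven quantities $f(Z_i\mid Z_j,Z_k)$, $I(Z_i;Z_j)$ and $I_3$. These determine the values on all subsets of $\{Z_1,Z_2,Z_3\}$.

Next, $g(Z_{123})\ge f(Z_{123})$ and $g(Z_{ij})=I(Z_i;Z_j)\ge f(Z_{ij})$. By nesting, the only remaining subsets are $(Z_i,Z_{jk})$, $(Z_{ij},Z_{ik})$ and $\Pi=(Z_{12},Z_{13},Z_{23})$. On them $g$ takes the values
$$f(Z_i)+\rho_{jk},\qquad\rho_{123}+\rho_{ij}+\rho_{ik},\qquad\rho_{123}+\rho_{12}+\rho_{13}+\rho_{23}.$$

*Case A: $\rho_{123}=f(Z_{123})$.* Then $\rho_{ij}\ge f(Z_{ij}\mid Z_{123})$. All three inequalities follow from subadditivity conditional on $Z_{123}$.

*Case B: $\rho_{123}=I_3$.* Then $\tau=0$ and $\rho_{jk}=I(Z_j;Z_k\mid Z_i)\ge f(Z_{jk}\mid Z_i)$, which settles the first subset. The second value equals $I(Z_i;Z_j,Z_k)\ge f(Z_{ij},Z_{ik})$. The third equals $f(Z_1,Z_2,Z_3)-\sum_i\rho_i$. Any two of $Z_1,Z_2,Z_3$ determine $\Pi$, so the chain rule gives $f(Z_1,Z_2,Z_3\mid\Pi)\ge\sum_i\rho_i$, as needed. ∎

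We now modify a solution of (4)–(5), one transmitter $t$ at a time. If $t$ does not reach $r$, then (4) forces $f_t(Z_r)=0$, so every $Z_J$ with $r\in J$ can be ignored. Name the intended receiver $0$ and the unintended ones $1,2,3$, padding with constant variables if there are fewer.

*Step 1: a linear profile.* Put $c=f_t(Z_0)$ and $\hat f=\min(f_t,c)$. This is a polymatroid whose conditional values are at most those of $f_t$. Apply Lemma 3 to its restriction to $J\subseteq\{1,2,3\}$, and define
$$g=\sum_S\rho_Se_{S\cup\{0\}}+\big(c-\hat f(Z_1,Z_2,Z_3)\big)e_{\{0\}}+\tau\xi^0.$$
Here $\xi^0$ extends $\xi$ by $Z_0=(x,y)$ and $Z_{\{0,i\}}=Z_i$, with the remaining variables constant.

Then $g(Z_r)=\hat f(Z_r)$ for $r=0,\ldots,3$. If $\{0\}\in\mathcal A$, both functions equal $c$ on $Z_{\mathcal A}$. Otherwise put $\mathcal A^-=\{J\setminus\{0\}:J\in\mathcal A\}$, and observe that
$$g(Z_{\mathcal A})=g(Z_{\mathcal A^-})\ge\hat f(Z_{\mathcal A^-})\ge\hat f(Z_{\mathcal A}).$$
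So replacing $f_t$ by $g$ increases no term of (4). It preserves (5), which here says only that $R_t\le c$.

*Step 2: removing $\xi^0$.* For a tuple $\mathbf A$ of up-sets at receiver $0$, let $E(\mathbf A)=\{i\in\{1,2,3\}:\{0,i\}\notin\mathcal A_t\}$. The component $\tau\xi^0$ contributes $\tau(|E(\mathbf A)|-1)^+$ to (4).

Let $b(\mathbf A)$ be the right side of (4) minus all other contributions. It is submodular under componentwise union and intersection. Indeed, $\mu(\Omega_0(\mathbf A))$ is a coverage function of the complements of the $\mathcal A_{t'}$, and every term $-f(Z_0\mid Z_{\mathcal A})=f(Z_{\mathcal A})-f(Z_0)$ is submodular.

The map $E$ exchanges unions and intersections. Hence $\beta(E)=\min\{b(\mathbf A):E(\mathbf A)=E\}$ is submodular, and it stays so when $\beta(\emptyset)$ is lowered to zero.

Frank's sandwich theorem [18] states that if a supermodular function lies below a submodular one, and both vanish at $\emptyset$, then some additive function lies between them. So there are $y_1,y_2,y_3$ with
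$$\tau(|E|-1)^+\le\sum_{i\in E}y_i\le\beta(E)\quad\text{for all }E.$$
Put $y_i'=\min(y_i,\tau)$. Then $y_i'\ge0$, and considering whether zero, one or more values were lowered shows that $\sum_iy_i'\ge2\tau$.

Replace $\tau\xi^0$ by $\sum_iy_i'e_{\{0,i\}}$. At receiver $0$, (4) holds by the choice of $y$. At receiver $i$, each contribution $\tau$ becomes $y_i'\le\tau$, and no new contribution appears. The value on $Z_0$ does not decrease, so (5) still holds.

After all transmitters are treated, the rate tuple lies in $\mathcal P$. Since $\mathcal P$ is closed, $\mathcal R=\mathcal P$. ∎

### C. Proof for Theorem 2

With at most three receivers, apply Lemma 3 to each $f_t$. This preserves (4) and (5). Then replace $\xi$ by $e_{\{1\}}+e_{\{2\}}+e_{\{3\}}$, which leaves (4) unchanged and relaxes (5). Hence $\mathcal R=\mathcal P$, and Theorem 3 gives (a) and (b).

To bound sum rates in $\mathcal P$, choose *prices* $\pi_r(t,S)\ge0$ for $r\in S$, with $\sum_{r\in S}\pi_r(t,S)=1$ for each stream. Apply (2) to $\mathcal E=\{\pi_r>x\}$, integrate over $x\ge0$, and sum over $r$. This gives
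$$\sum_{r,t}R_{rt}\le\sum_G\lambda_G\max_L\sum_{r\in L}\ \max_{(t,S)\text{ seen by }r}\pi_r(t,S).\tag{10}$$
We say that receiver $r$ *collects* the inner maximum, which is zero if it sees nothing.

For the X channel, price the common stream $(t,\{1,2\})$ entirely at some receiver $r_t$. Write $\bar t=3-t$. A nonempty topology contributes at most 1 to (10), except that the following may contribute 2:

- a perfect matching;
- the topology lacking only $(r,t)$, if $r_{\bar t}=r$;
- the full topology, if $r_1\ne r_2$.

The four choices of $(r_1,r_2)$ give the outer bound.

For achievability, let both receivers listen in the topologies with three or four links, whose total frequency is $w=\phi+\sum_{r,t}z_{rt}$. The definition of $\sigma$ gives
$$w-\sigma\ge\max_rz_{r1}+\max_rz_{r2},\qquad w-\sigma\ge\phi+z_{r1}+z_{r2}\quad(r=1,2).$$
So we can choose common stream rates with $c_1+c_2=w-\sigma$ and $c_{\bar t}\ge\max_rz_{rt}$.

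Condition (2) holds whenever each receiver can allot its listening time to streams it sees, so that every stream it decodes receives at least its rate. Receiver $r$ allots the topology lacking $(r,t)$ to the common stream of $\bar t$, and divides the full topology between the common streams. By the inequalities above, this can be done without waste.

In its other two topologies, the receiver sees both common streams and a private one. There it completes the common streams and has time $\sigma$ left for private ones. The sum rate is $(w-\sigma)+2\sigma=w+\sigma$. Each remaining nonempty topology supports one private stream, or two if it is a matching. This gives the formula. ∎

### D. Proof for Theorem 4

We write $t\to r$ for a link, and keep only streams with $t\in S$.

*(i)* Price each private stream at 1. Price a stream with $|S|=2$ at $1/2$ for each of its receivers. Price a stream with $|S|=3$ at $0$ for its intended receiver and $1/2$ for each of the others.

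A listener collects 1 if no other listener hears its transmitter. It collects 0 if two other listeners hear its transmitter and it hears no interferer. Otherwise it collects at most $1/2$. This gives the third column below, where topologies are listed up to relabeling. The weighted total is 120, so (10) bounds the sum rate by $120/64=15/8$.

| Cross links | Number | Bound | Allotment at receivers 1, 2, 3 |
|---|---|---|---|
| none | 1 | 3 | p, p, p |
| 1→2 | 6 | 5/2 | d, p, p |
| 1↔2 | 3 | 2 | half the time p, –, p; half d′, d′, p |
| 1→2, 1→3 | 3 | 2 | c, p, p |
| all others with an unlinked pair | 24 | 2 | p at that pair, – at the third |
| 1→2, 1→3, 2→3 | 6 | 3/2 | c, c′, p |
| 1→2, 2→3, 3→1 | 2 | 3/2 | d′, d′, d′ |
| 1↔2, 3→1, 3→2 | 3 | 3/2 | p, –, d |
| 1↔2, 1→3, 2→3 | 3 | 2 | c′, c′, p |
| 1↔2, 1→3, 3→2 | 6 | 3/2 | d′, d′, d |
| 1↔2, 1↔3, 2→3 | 6 | 3/2 | –, d, p |
| all | 1 | 3/2 | c′, c′, c′ |

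The last column gives a matching schedule. The letters p, d, c denote a receiver's own streams with $|S|=1,2,3$. A prime denotes another user's stream, and a dash means not listening. In units of $1/64$, the totals for p, d, d′, c, c′ are $91.5,\ 21,\ 21,\ 9,\ 15$.

Average this schedule over relabelings of the users. The totals are then spread evenly over $3,6,6,3,6$ receiver–stream pairs, respectively. This supports stream rates $30.5$, $3.5$ and $2.5$ for $|S|=1,2,3$. Each user obtains $(30.5+7+2.5)/64=5/8$.

*(ii)* Let the cross links $1\to3$ and $2\to3$ always be present. Add $1\to2$ in odd slots and $2\to1$ in even slots.

Price every stream with $3\in S$ entirely at receiver 3, and each stream with $S=\{1,2\}$ entirely at its unintended receiver. If receiver 3 listens, nobody else collects anything. If $L=\{1,2\}$, the receiver free of interference collects nothing. By (10), the sum DoF is at most 1, and a single user attains it.

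Over $\mathbb F_q$, in each pair of slots let transmitter 1 send $(a,a^2)$ and transmitter 2 send $(b,b)$. Receiver 1 reads $a$ in the first slot, and receiver 2 reads $b$ in the second. The interference at receiver 3 is
$$(h_1a+h_2b,\ h_3a^2+h_4b).$$
Given its first coordinate, the second is a quadratic in $a$ with nonzero quadratic and linear coefficients. Such a quadratic takes $\lceil q/2\rceil$ values. The interference therefore lies in a set, known to receiver 3, that fills at most $2/3$ of $\mathbb F_q^2$.

Let transmitter 3 use a uniform random code. A wrong codeword is consistent with probability at most $(2/3)^{n/2}$, whatever the coefficients. After the elimination step of Section IV.A, every $R_3<\frac12\log_q\frac32$ is achievable together with $R_1=R_2=1/2$.

*(iii)* Take users $0,1,\ldots,4$, with arithmetic on $1,\ldots,4$ performed cyclically. There are eleven equally frequent topologies, each containing exactly the links listed:

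- $G_{rj}$, for $1\le r\le4$ and $j\in\{r+2,r+3\}$, has links $0\to r$, $0\to j$ and $j\to j$.
- $G_r$, for $1\le r\le3$, has links from transmitter $0$ to receivers $0,r,r+1$, and the direct links of users $r$ and $r+1$.

Let $\delta_r$ be the frequency of the direct link of user $r$. Transmitter 0 extends three message symbols $x_{12},x_{23},x_{34}$ by
$$x_{24}=x_{12}-x_{23},\quad x_{31}=x_{23}-x_{34},\quad x_{41}=x_{12}-x_{23}+x_{34},\quad x_{jr}=-x_{rj}.$$
Then $\sum_{j\ne r}x_{rj}=0$ for each $r$. It sends $x_{rj}$ in $G_{rj}$ and $x_{r,r+1}$ in $G_r$.

Receiver $r\ge1$ reads $x_{r,r+2}$ and $x_{r,r+3}$, infers $x_{r,r+1}$, and cancels all interference. So $R_0=3/11$ and $R_r=\delta_r$ are achievable over every field. By Theorem 3, this point lies in $\mathcal R=\mathcal D$.

Now take a point of $\mathcal P$ with $R_r=\delta_r$ for all $r\ge1$. By (2), each such receiver must listen whenever its direct link is present. Applying (2) to its own streams together with those of transmitter 0 gives $\sum_{S\ni r}\rho_{0,S}\le2/11$.

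A stream $(0,S)$ of positive rate must be seen by receiver 0, so $S\supseteq\{0,r,r+1\}$ for some $r$. Suppose equality holds. Receiver $r$ does not see this stream in either $G_{rj}$, because $j\notin S$ is listening. Then (2), applied to this stream and the streams of user $r$, forces its rate to be zero.

Every stream of transmitter 0 with positive rate is therefore decoded by at least three of the receivers $1,\ldots,4$. It follows that $3R_0\le8/11$, so $R_0<3/11$. ∎

## V. Conclusion

Under alternating connectivity, scheduling the listeners and splitting the messages attains the entire DoF region of interference channels with up to four users, and of X and broadcast channels with up to three receivers. Larger networks need dependent streams, and $\mathcal R$ accounts for them exactly. The outer bound relies on coefficients that change from slot to slot, so it does not address the constant coefficient problem of [2]. A finite description of $\mathcal R$ for five or more users remains open, as does the exact capacity over a fixed field when several interferers are heard at once.
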